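# Secret Key-based Identification and Authentication with a Privacy Constraint: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the identification and authentication of users from compressed records of their source data, when an adversary reads the records and holds side information. Kittichokechai and Caire determined the optimal tradeoff between the identification, compression, leakage, and secret key rates. We give a short, self-contained proof of their theorem, including its cardinality bounds. When the two auxiliary variables are functions of the source, one binning lemma, used three times, gives every requirement. The general case reduces to this one by quantization and subadditivity of entropy. In the converse, the whole database is placed in one auxiliary variable, and each rate bound then takes one line. We also show by a binary example that their companion formula for the false acceptance exponent does not hold as stated.

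## I. Introduction

Suppose that $K$ users enroll in an access control system. From the source sequence $X^n(w)$ of user $w$, the system computes a public record $M(w)$ and a secret key $S(w)$. Later, an unknown user $W$ supplies a noisy measurement $Y^n$ of $X^n(W)$. The system must find both $W$ and $S(W)$ from $Y^n$ and the database $\bar M=(M(1),\dots,M(K))$. An adversary sees $\bar M$ and another measurement $Z^n$. It should learn almost nothing about the key and as little as possible about the source.

The main theorem of Kittichokechai and Caire [1, Theorem 1] describes all achievable rates in this problem. The purpose of this paper is to prove that theorem more simply.

### Related Work

Identification capacity was found by Willems et al. [2]. Tuncel [3] added a storage constraint, and Ignatenko and Willems [4] added keys and privacy. The two auxiliary variables come from one-way key agreement [5], [6]. The single-user case of the theorem is in [7].

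The achievability proof in [1] analyzes a superposition codebook with bins and subbins. It uses covering, packing, expurgation, and three separate typicality-based entropy estimates. Later proofs for neighboring models use output statistics of random binning [8]. Yachongka and Yagi [9] treat many users without adversarial side information, and Günlü, Schaefer, and Poor [10] treat one user with it. Our bin indices resemble theirs, but their method also introduces shared randomness, which must be controlled in total variation and then removed. Chou and Bloch [11] obtain the rate-limited key capacity by Wyner–Ziv coding followed by an extractor. The works [9]–[11] achieve strong secrecy, which is not part of the theorem considered here.

Our ingredients are classical. Quantizing a block and then applying Slepian–Wolf coding to many blocks is the method of Wyner and Ziv [12]. Lemma 1 is Cover's binning argument [13], with $K$ candidates as in [9]. Lemma 2 is a two-layer form of the direct part of entropy characterization [14, Ch. 15]. Proving secrecy through a hypothetical decoder at the adversary goes back to Wyner [15] and is also used in [1]; see Muramatsu [16] for keys built from Slepian–Wolf codes. The converse uses the Csiszár sum identity [14] in telescoping form [17].

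### Contribution and Organization

Our contribution is to arrange the proof so that reliability and secrecy are never analyzed on a quantization codebook. The region depends on the auxiliary variables through only four numbers, and deterministic functions of a source block can approximate all four. Every operational requirement is therefore checked on i.i.d. sequences, where the needed entropies are known exactly. No packing lemma, subbinning, expurgation, distribution approximation, or extractor is needed. In the converse, keeping the whole database in the auxiliary variable removes the four database Markov chains of [1, Appendix B].

We use only basic entropy inequalities, Fano's inequality, the weak law of large numbers, and Carathéodory's theorem. Section II states and proves the theorem, with two short standard arguments given in full in the appendices. Section III, which the proof does not use, gives a counterexample to the companion statement [1, Theorem 2].

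*Notation:* Alphabets are finite and logarithms are to base 2. We write $X_i^j=(X_i,\dots,X_j)$, $X^n=X_1^n$, $[1:N]=\{1,\dots,N\}$, and $[t]^+=\max\{t,0\}$. A Markov chain is written $U-X-Y$.

## II. Identification/Authentication with a Passive Adversary

### A. Problem Formulation

Fix $P_{X,Y,Z}$. The sequences $X^n(w)$, $w\in[1:K]$, are independent, and each is i.i.d. according to $P_X$. When user $W$ is present, $(Y^n,Z^n)$ is the output of the memoryless channel $P_{Y,Z|X}$ with input $X^n(W)$.

**Definition 1.** A code has one stochastic encoder for each user $w$, which maps $X^n(w)$ to $(M(w),S(w))\in\mathcal M\times\mathcal S$ independently of the other users. It also has a decoder, which maps $(\bar M,Y^n)$ to $(\hat W,\hat S)$. ◊

**Definition 2.** A tuple $(R_I,R_C,L,R_S)\in\mathbb R_+^4$ is *achievable* if, for every $\delta>0$ and all large $n$, some code satisfies the following for every $W\in[1:K]$:

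$$\mathbb P\big((\hat W,\hat S)\ne(W,S(W))\big)\le\delta,\tag{1}$$

$$\log K\ge n(R_I-\delta),\qquad \log|\mathcal M|\le n(R_C+\delta),\tag{2}$$

$$I(X^n(W);\bar M,Z^n)\le n(L+\delta),\tag{3}$$

$$I(S(W);\bar M,Z^n)\le n\delta,\qquad H(S(W))\ge n(R_S-\delta).\tag{4}$$

The closure of the set of achievable tuples is denoted by $\mathcal R_1$. ◊

The converse in [1] applies Fano's inequality to the key, and so presumes that $\log|\mathcal S|\le cn$ with $c$ independent of $n$ and $\delta$. We keep this convention. Some such restriction is necessary. Without it, a key that is constant with probability $1-\delta$, and is otherwise a very long string of fresh random bits, would achieve every $R_S$.

### B. Results

**Theorem 1** (Kittichokechai and Caire [1]). *The region $\mathcal R_1$ consists of the tuples in $\mathbb R_+^4$ that satisfy*

$$\begin{aligned}
R_I&\le I(Y;U),\\
R_C&\ge R_I+I(X;V|Y),\\
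L&\ge I(X;V,Y)-I(X;Y|U)+I(X;Z|U),\\
R_S&\le I(V;Y|U)-I(V;Z|U)
\end{aligned}\tag{5}$$

*for some $P_{X,Y,Z}P_{V|X}P_{U|V}$ with $|\mathcal U|\le|\mathcal X|+4$ and $|\mathcal V|\le(|\mathcal X|+4)(|\mathcal X|+2)$.* □

One remark prepares both halves of the proof.

**Remark 1 (Four numbers).** Call $(U,V)$ *admissible* if $U-V-X-(Y,Z)$. Whenever $T-X-(Y,Z)$, expanding $I(T;X)$ in two ways gives

$$D(T)\triangleq I(T;Y)-I(T;Z)=I(T;X|Z)-I(T;X|Y).\tag{6}$$

We have $I(X;Y|U)=I(X;Y)-I(U;Y)$ and $I(V;Y|U)=I(V;Y)-I(U;Y)$, and likewise with $Z$. So (5) is the same as

$$\begin{aligned}
R_I&\le I(U;Y), & L&\ge I(X;Z)+I(V;X|Y)+D(U),\\
R_C&\ge R_I+I(V;X|Y),\quad & R_S&\le D(V)-D(U).
\end{aligned}\tag{7}$$

The pair enters only through the vector

$$\Gamma(U,V)\triangleq\big(I(U;Y),\ I(V;X|Y),\ D(U),\ D(V)\big).$$

Replacing $V$ by $(U,V)$ leaves $\Gamma$ unchanged, so we may take $U$ to be a function of $V$. We write $D_m$ and $\Gamma_m$ for the same quantities when the source is the block $(X^m,Y^m,Z^m)$.

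*Proof of Theorem 1.*

**Achievability:** Fix an admissible pair with $U=\phi(V)$, and put $\Delta=[D(V)-D(U)]^+$. By (7), it suffices to show that

$$\big(R,\ \ R+I(V;X|Y),\ \ I(X;Z)+I(V;X|Y)+D(U),\ \ \Delta\big)\in\mathcal R_1\tag{8}$$

for $0\le R\le I(U;Y)$. All the error analysis is in the following lemma.

**Lemma 1 (Binning).** *Let $(T,O)$ be a pair of random variables, $0\le R\le I(T;O)$, $\epsilon>0$, and $K=\lceil2^{n(R-3\epsilon)}\rceil$. Let $T^n(1),\dots,T^n(K)$ be independent i.i.d. $P_T$ sequences, and let $O^n$ be the output of $P_{O|T}$ with input $T^n(W)$. Let $f$ be an independent, uniformly random map from $\mathcal T^n$ to a set of size at least $2^{n(H(T|O)+R+2\epsilon)}$.*

*Then a decoder that knows $f$ can recover $(W,T^n(W))$ from $O^n$ and $(f(T^n(w)))_{w\le K}$, with error probability tending to zero on average over $f$. For fixed $f$, the error probability does not depend on $W$.*

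*Proof.* Define the list

$$\mathcal L(o^n)=\big\{t^n:\ P(t^n|o^n)\ge2^{-n(H(T|O)+\epsilon)},\ \ P(t^n)\le2^{-n(H(T)-\epsilon)}\big\}.$$

It has at most $2^{n(H(T|O)+\epsilon)}$ elements, so its probability under $P_T^n$ is at most $2^{-n(R-2\epsilon)}$. The decoder outputs the pair $(w,t^n)$ with $t^n\in\mathcal L(O^n)$ and $f(t^n)=f(T^n(w))$, and fails unless there is exactly one. An error requires one of three events.

- $T^n(W)\notin\mathcal L(O^n)$. Its probability vanishes by the law of large numbers.
- $T^n(w)\in\mathcal L(O^n)$ for some $w\ne W$. By independence, its probability is at most $(K-1)2^{-n(R-2\epsilon)}\le2^{-n\epsilon}$.
- For some $w$, a list element other than $T^n(w)$ has the same image under $f$ as $T^n(w)$. By the union bound, its probability is at most $K2^{-n(R+\epsilon)}\le2\cdot2^{-n\epsilon}$.

The last assertion holds because the rule treats the users symmetrically. ∎

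For $R=0$ we have $K=1$, and the lemma is ordinary Slepian–Wolf coding.

*1) The case where $V$ is a function of $X$:* Here (6) gives

$$\begin{aligned}
D(V)-D(U)&=H(V|U,Z)-H(V|U,Y),\\
I(V;X|Y)+D(U)&=H(U|Z)+H(V|U,Y).
\end{aligned}\tag{9}$$

Take $K$ as in Lemma 1. Choose independent, uniformly random maps $f_1$ on $\mathcal U^n$ and $f_2,f_3$ on $\mathcal V^n$, with ranges of sizes

$$\lceil2^{n(H(U|Y)+R+2\epsilon)}\rceil,\qquad\lceil2^{n(H(V|U,Y)+2\epsilon)}\rceil,\qquad\lceil2^{n\Delta}\rceil .$$

Every user computes $(U^n,V^n)$ letter by letter and enrolls with

$$M=\big(f_1(U^n),f_2(V^n)\big),\qquad S=f_3(V^n).$$

The identification rate is at least $R-3\epsilon$. The compression rate is $R+H(V|Y)+4\epsilon+o(1)$, where $H(V|Y)=I(V;X|Y)$. Apply Lemma 1 three times, the last two with $R=0$:

- (i) $Y^n$ and the stored values of $f_1$ recover $W$ and that user's $U^n$.
- (ii) $(U^n,Y^n)$ and $f_2(V^n)$ recover $V^n$.
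- (iii) $(U^n,Z^n)$ and $(f_2(V^n),f_3(V^n))$ recover $V^n$. Indeed, $(f_2,f_3)$ is a uniformly random map whose range is large enough by (9).

Fix maps for which the sum of the three error probabilities tends to zero. This sum is the same for every $W$, so (i) and (ii) give (1).

The other users' records are independent of $(X^n(W),Z^n)$. In (3) and (4) we may therefore replace $\bar M$ by $M(W)$, and we drop the index $W$.

*Information leakage analysis:* Since $M$ is a function of $(U^n,f_2(V^n))$,

$$I(X^n;M,Z^n)\le nI(X;Z)+H(M|Z^n)\le n\big(I(X;Z)+H(U|Z)+H(V|U,Y)+2\epsilon\big)+1 .$$

By (9), this is the leakage rate in (8), up to $2\epsilon+o(1)$.

*Key analysis:* By (iii) and Fano's inequality, $H(f_2(V^n),S\,|\,U^n,Z^n)=nH(V|U,Z)-o(n)$. Hence

$$H(S|M,Z^n)\ge H(S|f_2(V^n),U^n,Z^n)\ge n\big(H(V|U,Z)-H(V|U,Y)-2\epsilon\big)-o(n).$$

The left side is also nonnegative, so

$$n(\Delta-2\epsilon)-o(n)\le H(S|M,Z^n)\le H(S)\le n\Delta+1 .$$

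This gives both parts of (4). Since $\epsilon$ is arbitrary, (8) holds in this case.

*2) The general case:* Functions of a source block can imitate any admissible pair.

**Lemma 2 (Quantization).** *There are a block length $m$, a function $\hat V^m$ of $X^m$, and a function $\hat U^m$ of $\hat V^m$ for which $\frac1m\Gamma_m(\hat U^m,\hat V^m)$ is as close as desired to $\Gamma(U,V)$.*

*Proof.* Let $\eta>0$. The covering argument in Appendix A gives $m$ and a function $\hat V^m\in\mathcal V^m$ of $X^m$ with the following property. Put $\hat U_i=\phi(\hat V_i)$, and let $J$ be independent and uniform on $[1:m]$. Then, for both $T=U$ and $T=V$,

$$H(\hat T^m)\le m\big(I(T;X)+4\eta\big),\qquad\|P_{X_J,\hat T_J}-P_{X,T}\|_1\le2\eta.\tag{10}$$

Let $O$ be $Y$ or $Z$. The channel is memoryless, so $(X_J,\hat T_J,O_J)$ has law $P_{X_J,\hat T_J}P_{O|X}$. This tends to $P_{X,T,O}$ as $\eta\to0$. Subadditivity and continuity of entropy give, as $\eta\to0$,

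$$\begin{aligned}
\tfrac1mI(\hat T^m;O^m)&\ge H(O)-H(O_J|\hat T_J)=I(T;O)+o(1),\\
\tfrac1mI(\hat T^m;X^m|O^m)&\ge H(X|O)-H(X_J|\hat T_J,O_J)=I(T;X|O)+o(1).
\end{aligned}$$

The left sides add up to $\frac1mH(\hat T^m)\le I(T;X)+4\eta$. The right sides add up to $I(T;X)+o(1)$. Both inequalities are therefore equalities up to $o(1)$, and this determines all four entries of $\frac1m\Gamma_m$. ∎

Apply case 1 to the source $(X^m,Y^m,Z^m)$ and the pair $(\hat U^m,\hat V^m)$, with identification rate $\min\{mR,I(\hat U^m;Y^m)\}$. A code of length $n$ for this source is a code of length $nm$ for the original one, with all rates divided by $m$. For other lengths, ignore the fewer than $m$ remaining letters. This adds at most $m\log|\mathcal X|$ to the left side of (3). By Lemma 2, the resulting achievable tuples approach the tuple in (8). Since $\mathcal R_1$ is closed, (8) follows.

**Converse:** Take a code satisfying (1)–(4). Below, $\epsilon$ denotes quantities that vanish as $n\to\infty$ and then $\delta\to0$. Let $W$ be uniform and independent of the enrollment, and put

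$$X^n=X^n(W),\qquad S=S(W),\qquad A=(W,\bar M),\qquad B=(A,S).$$

Then $(X^n,Y^n,Z^n)$ is i.i.d. and independent of $W$, and $A-B-X^n-(Y^n,Z^n)$. Thus $(A,B)$ is admissible for the block source.

*1) The block bounds:* Fano's inequality gives $H(S|A,Y^n)\le1+\delta cn\le n\epsilon$. Consequently $I(A;X^n|Y^n)\ge I(B;X^n|Y^n)-n\epsilon$. Independence of the users gives

$$I(A;X^n)=\frac1K\sum_wI(M(w);X^n(w))\le\log|\mathcal M|.$$

Using these facts, and averaging (1), (3), and (4) over $W$, we obtain

$$\begin{aligned}
n(R_I-\epsilon)&\le(1-\delta)\log K-1\overset{(a)}\le I(W;Y^n|\bar M)\le I(A;Y^n),\\
n(R_C+\delta)&\ge I(A;X^n)=I(A;Y^n)+I(A;X^n|Y^n)\overset{(b)}\ge nR_I+I(B;X^n|Y^n)-n\epsilon,\\
n(L+\delta)&\ge I(X^n;A,Z^n)\overset{(c)}\ge nI(X;Z)+I(B;X^n|Y^n)+D_n(A)-n\epsilon,\\
n(R_S-2\delta)&\le H(S|A,Z^n)\overset{(d)}\le D_n(B)-D_n(A)+n\epsilon .
\end{aligned}\tag{11}$$

Here (a) is Fano's inequality together with $H(W|\bar M)=\log K$, and (b) uses the first line. Step (c) uses $I(A;X^n|Z^n)=I(A;X^n|Y^n)+D_n(A)$, which is (6). Step (d) uses $D_n(B)-D_n(A)=H(S|A,Z^n)-H(S|A,Y^n)$.

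*2) Single letterization:* Let $Q_i=(Y^{i-1},Z_{i+1}^n)$, which is independent of $(X_i,Y_i,Z_i)$. With $J$ independent and uniform on $[1:n]$, put

$$U=(J,Q_J,A),\qquad V=(J,Q_J,B),\qquad(X,Y,Z)=(X_J,Y_J,Z_J).$$

This pair is admissible because the channel is memoryless. The chain rule and the independence of the letters give

$$\begin{aligned}
I(A;Y^n)&=\sum_iI(A,Y^{i-1};Y_i)\le nI(U;Y),\\
I(B;X^n|Y^n)&=I(B;X^n,Z^n|Y^n)\\
&=\sum_iI(B,Q_i,X_{i+1}^n,Y_{i+1}^n;X_i,Z_i|Y_i)\ge nI(V;X|Y).
\end{aligned}$$

The collections $(Q_i,Y_i)$ and $(Q_{i+1},Z_{i+1})$ coincide, while $(Q_1,Z_1)$ is $Z^n$ and $(Q_n,Y_n)$ is $Y^n$. Telescoping therefore gives

$$D_n(A)=\sum_i\big[I(A;Q_i,Y_i)-I(A;Q_i,Z_i)\big]=\sum_i\big[I(A;Y_i|Q_i)-I(A;Z_i|Q_i)\big]=nD(U).$$

In the same way, $D_n(B)=nD(V)$. Substituting these four relations in (11) yields (7) up to $\epsilon$.

By Appendix B, we may impose the cardinality bounds without changing $\Gamma(U,V)$. On these fixed alphabets the admissible laws form a compact set, and $\Gamma$ is continuous. A limit point as $\epsilon\to0$ therefore satisfies (7) exactly. The same compactness shows that the region in Theorem 1 is closed, so it contains $\mathcal R_1$. ∎

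## III. A Binary Example with an Active Adversary

In the second problem of [1], the adversary presents a sequence $\tilde y^n(\bar M,Z^n)$ in place of $Y^n$. It is accepted if the decoder's output satisfies $\hat S=S(\hat W)$. Condition (4) is replaced by the requirement that every such attack succeed with probability at most $2^{-n(E-\delta)}$. Theorem 2 of [1] asserts that the resulting region is (5) with $E$ in place of $R_S$. This assertion fails.

Let $X$ be a uniform bit and $Y=X$, and let $Z$ be $X$ erased with probability $1/2$. With $U$ constant and $V=X$, the asserted region contains $(R_I,R_C,L,E)=(0,0,\frac12,\frac12)$.

Take any code satisfying (1), and let the adversary fill the erasures in $Z^n$ with independent fair bits. Given $W$ and all enrollment data, the result equals $X^n(W)=Y^n$ with probability $(3/4)^n$. Those data also determine whether the true user is decoded correctly. The adversary is therefore accepted with probability at least $(1-\delta)(3/4)^n$, and some fixed choice of the filling bits does at least as well. Hence every achievable exponent satisfies

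$$E\le\log(4/3)<0.42<\tfrac12 .$$

The gap in [1] is at step (b) of the achievability bound on the false acceptance probability. That step bounds a sum over $z^n$ of conditional probabilities by one, although the conditioning event itself depends on $z^n$. Deception exponents with side information are studied for a related model in [18]. We do not determine the true region of this second problem.

## IV. Conclusion

We proved the identification-compression-leakage-key rate theorem of [1] by reducing it to auxiliary variables that are functions of the source. In that case the record consists of two bin indices, and the key is the further index that would let the adversary decode the second layer from the first. The proof also shows that a single deterministic encoder, shared by all users, attains the whole region.

## Appendix A: Proof of (10)

Let $P$ be the i.i.d. law of $(X^m,U^m,V^m)$, and write $x,u,v$ for sequences. Put $r_1=I(U;X)+\eta$ and $r_2=I(V;X|U)+\eta$. Let $\mathcal G$ be the set of triples of positive probability for which the empirical distribution of $(x,v)$ is within $\eta$ of $P_{X,V}$ in $\ell_1$, and

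$$P(u)\ge2^{-mr_1}P(u|x),\qquad P(v|u)\ge2^{-mr_2}P(v|x,u).\tag{12}$$

By the law of large numbers, $P(\mathcal G)\to1$. Call $(x,u)$ *good* if $P(\mathcal G|x,u)\ge\frac12$. Call $x$ *good* if, given $X^m=x$, the pair $(x,U^m)$ is good with probability at least $\frac12$. Two uses of Markov's inequality give $P(X^m\text{ is not good})\le4P(\mathcal G^c)\to0$.

Draw a list of $\lfloor2^{m(r_1+\eta)}\rfloor$ independent words from $P(u)$. For each $u$ of positive probability, draw a list of $\lfloor2^{m(r_2+\eta)}\rfloor$ independent words from $P(v|u)$. Summing (12) shows the following.

- A word of the first list forms a good pair with a given good $x$ with probability at least $\frac12 2^{-mr_1}$.
- A word of the list of $u$ completes a given good $(x,u)$ to a triple in $\mathcal G$ with probability at least $\frac12 2^{-mr_2}$.

In either case, the whole list fails with probability at most $\exp(-2^{m\eta}/4)$. There are only exponentially many $x$ and $(x,u)$. For large $m$, some choice of lists therefore never fails.

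Map each good $x$ to a word $v$ found in these two steps. Map every other $x$ to the image of one fixed good $x$. Then $\hat U^m$ takes at most $2^{m(r_1+\eta)}$ values, and $\hat V^m$ takes at most $2^{m(r_1+r_2+2\eta)}=2^{m(I(V;X)+4\eta)}$ values. The law of $(X_J,\hat V_J)$ is the expected empirical distribution of $(X^m,\hat V^m)$. For large $m$, it is within $\eta+8P(\mathcal G^c)\le2\eta$ of $P_{X,V}$. Applying $\phi$ gives the same bound for $U$. ∎

## Appendix B: Cardinality Bounds

Carathéodory's theorem states that a convex combination of points in $\mathbb R^d$ equals a convex combination of at most $d+1$ of them. Take $U$ to be a function of $V$, and keep $P_{X|V}$ and $P_{Y,Z|X}$ fixed. The vector $\Gamma(U,V)$ is determined by $P_X$ and the four quantities

$$H(Y|U),\qquad H(Z|U),\qquad H(X|V,Y),\qquad H(Z|V)-H(Y|V).$$

With $P_{V|U}$ fixed, these $(|\mathcal X|-1)+4$ numbers are linear in $P_U$. They are therefore preserved by some $P_U$ supported on at most $|\mathcal X|+4$ points.

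For each remaining $u$, the law $P_{X|U=u}$ and the contributions of $u$ to the last two quantities are $(|\mathcal X|-1)+2$ linear functions of $P_{V|U=u}$. They are preserved by a law supported on at most $|\mathcal X|+2$ of the same values of $V$. Preserving each $P_{X|U=u}$ also preserves $P_X$, $H(Y|U)$, and $H(Z|U)$. Thus $\Gamma$ is unchanged, and $V$ takes at most $(|\mathcal X|+4)(|\mathcal X|+2)$ values. ∎
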